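\documentclass[a4paper]{amsart}

\title{Assouad dimension of self-affine sets without domination}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 28A80; Secondary 28A78, 30L10}
\keywords{Assouad dimension, conformal Assouad dimension, self-affine sets, Bara\'nski carpets}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\avg}{avg}
\newcommand{\eps}{\epsilon}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Cdim}{\mathcal{C}\mathrm{dim}}
\newcommand{\ra}{\rightarrow}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

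\begin{abstract}
We show that a self-affine set in $\R^d$ with irreducible and proximal linear
parts has a weak tangent containing a product of full dimension, and that it is
either minimal for conformal Assouad dimension or has conformal Assouad dimension
zero. No separation or domination is assumed. In the plane we identify the
conformal Assouad dimension of every self-affine set with non-conformal linear
parts. The dichotomy can fail there, but only for certain diagonal systems.
\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

Mackay~\cite{Mac} proved that the Assouad dimension of a Lalley--Gatzouras carpet
is the dimension of its projection plus that of its largest fiber, by finding the
product of these two sets in a weak tangent. He deduced that its conformal
Assouad dimension equals either its Assouad dimension or zero, and asked how far
this dichotomy extends among self-affine sets. In this paper we prove the product
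structure and the dichotomy for all irreducible, proximal systems in every
dimension, and we answer the question in the plane for all non-conformal systems.

Let us fix some notation. Take finitely many invertible affine contractions
$f_i(x)=A_ix+b_i$ of $\R^d$, $d\geq2$, and let $K=\bigcup_i f_i(K)$ be their
attractor, which we assume is not a point. For a word $w=i_1\cdots i_n$ put
$f_w=f_{i_1}\circ\cdots\circ f_{i_n}$ and $A_w=A_{i_1}\cdots A_{i_n}$. The system is
\begin{itemize}
\item \emph{irreducible} if no proper non-zero subspace is invariant under all
the $A_i$, and \emph{strongly irreducible} if no finite union of such subspaces is;
\item \emph{almost multiplicative} if $\|A_uA_v\|\geq c\|A_u\|\|A_v\|$ for some
$c>0$ and all $u,v$;
\item \emph{conformal} if all the $A_i$ are similarities for some inner product;
\item \emph{proximal} if some $A_g$ has a simple eigenvalue $a$ of larger modulus
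than all its other eigenvalues.
\end{itemize}
In the last case we call $g$ a \emph{proximal word}. The matrices $a^{-n}A_g^n$ then
converge to a projection $x\mapsto\phi(x)e$, where $e$ is an eigenvector and $\phi$
is a linear functional with $\phi(e)=1$.

We write $W\prec X$, and call the compact set $W$ a \emph{pattern} of $X$, if for
every $\eps>0$ it lies in the $\eps$-neighborhood of some set $\lambda X+b$,
$\lambda\in\R\setminus\{0\}$. Thus patterns are compact subsets of limits of
rescaled copies of $X$, that is, of weak tangents in the sense of~\cite{Mac}.

Mackay's formula has been extended to Bara\'nski carpets by Fraser~\cite{Fra14},
to further carpets and sponges in \cite{FH,FJ,FR}, and to planar systems which are
not diagonal by B\'ar\'any, K\"aenm\"aki and Rossi~\cite{BKR} and B\'ar\'any,
K\"aenm\"aki and Yu~\cite{BKY}. The closest result to ours is due to Anttila and
Rutar~\cite{AR}. They treat planar systems with arbitrary overlaps which are
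\emph{weakly dominated}, meaning almost multiplicative and not conformal.
Our first theorem applies without domination, and in every dimension.

\begin{theorem}\label{thm-main}
Suppose that the system has a proximal word, and is either irreducible or almost
multiplicative. Then there are compact sets $F\subset\R e$ and $E\subset\ker\phi$
with $F+E\prec K$, $\dim_H(F)=\dim_A(\phi K)$ and
\[
	\dim_A(K)=\dim_A(\phi K)+\dim_H(E).
\]
If the system is strongly irreducible, then $\dim_A(\phi K)=\min\{1,\dim_A(K)\}$.
If it is almost multiplicative, then $\dim_H(E)$ equals
\[
	\Delta=\sup\{\dim_A(E') : E'\subset\ker\phi,\ E'\prec K\}.
\]
\end{theorem}

For a Lalley--Gatzouras carpet the two terms are those of Mackay's formula.
For weakly dominated planar systems the formula $\dim_A(K)=\dim_A(\phi K)+\Delta$
is in~\cite{AR}, where the value $\min\{1,\dim_A(K)\}$ in the irreducible case is
obtained from Orponen's planar projection theorem~\cite{Orp}. Our proof of
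Theorem~\ref{thm-main}, in Section~\ref{sec-dima}, uses no projection theorem.

The conformal Assouad dimension $\Cdim_A(X)$ is the infimum of the Assouad
dimensions of the quasi-symmetric images of $X$, and $X$ is \emph{minimal} if
$\Cdim_A(X)=\dim_A(X)$. A \emph{comb} is an invertible affine image of
$[0,1]\times E$, where $E\subset\R^{d-1}$ is compact; the images of the sets
$[0,1]\times\{z\}$ are its \emph{teeth}. Let $\kappa(X)$ be the supremum of the
Hausdorff dimensions of the combs $W\prec X$, or zero if there are none.
It is known that
\begin{equation}\label{eq-kappa}
	\kappa(X)\leq\Cdim_A(X)\leq\dim_A(X).
\end{equation}

\begin{theorem}\label{thm-cdima}
Suppose that the system is irreducible and proximal. Then either $K$ is uniformly
disconnected, and so $\Cdim_A(K)=0$, or some comb $W\prec K$ has
$\dim_H(W)=\dim_A(K)$, and so $K$ is minimal. For a strongly irreducible system
the second alternative holds exactly when $\dim_A(K)\geq1$.
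\end{theorem}

This was proved in~\cite{AR} for weakly dominated planar systems; see
\cite{KOR,BKR} for earlier cases, and \cite{ZZ} for a related result on sponges.
Proximality cannot be dropped, since the Sierpi\'nski gasket is the attractor of an
irreducible system and has conformal Assouad dimension one~\cite{TW}.
We will see below that irreducibility cannot be dropped either.

In the plane we can handle reducible systems too. Say that a planar system is of
\emph{mixed type} if, in some linear coordinates $(x_1,x_2)$, all the $A_i$ are
diagonal, one of them contracts $x_1$ strictly more than $x_2$, and another
does the opposite. In that case let
\[
	\eta_i=\dim_A(x_i(K)),\qquad
	\sigma_i=\sup_{t\in\R}\dim_H\big(K\cap\{x_i=t\}\big)\qquad(i=1,2).
\]

\begin{theorem}\label{thm-plane}
For every planar system which is not conformal, $\Cdim_A(K)=\kappa(K)$. Moreover,
$K$ is either minimal or uniformly disconnected, except possibly when the system
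is of mixed type and exactly one of $\eta_1,\eta_2$ equals $1$.
\end{theorem}

Theorems~\ref{thm-cdima} and \ref{thm-plane} are proved in Section~\ref{sec-cdima}.
In Section~\ref{sec-fibers} we add a separation condition and obtain formulas in terms
of the fibers of $K$ itself. A planar system has \emph{bounded neighborhoods} if there
is a constant $C$ so that, for each ball $B$ of radius $R<1$, the set $K\cap B$ is
covered by at most $C$ sets $f_w(K)$ for which the smaller singular value of $A_w$
lies in $[R/C,CR]$. Comparing areas shows that this holds if the sets $f_i(K)$ are
disjoint, and also for diagonal systems satisfying the open set condition with a
coordinate rectangle, such as Bara\'nski carpets.

\begin{theorem}\label{thm-fibers}
Consider a planar system with bounded neighborhoods.
\begin{enumerate}
\item If it is of mixed type, then, with $\max\emptyset=0$,
\begin{align*}
	\dim_A(K)&=\max\{\eta_1+\sigma_1,\ \eta_2+\sigma_2\},\\
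	\Cdim_A(K)&=\max\{\eta_i+\sigma_i : \eta_i=1\text{ or }\sigma_i=1\}.
\end{align*}
\item If it is not conformal, and some $A_h$ is conjugate to a multiple of a
rotation of infinite order, then
\[
	\dim_A(K)=\Cdim_A(K)=1+\max\{\dim_H(K\cap L): L\text{ is a line}\}.
\]
\end{enumerate}
\end{theorem}

For Bara\'nski carpets, the first formula in (1) is Fraser's~\cite{Fra14}.
The situation in (2) is not a rare one: by a result of Avila (see~\cite{ABY}),
systems with an elliptic product are dense among the orientation preserving
systems that are not dominated.

As an example, let $K$ be the Bara\'nski carpet generated by
\[
	\Big(\frac{x_1}{3},\frac{x_2}{2}\Big),\qquad
	\Big(\frac{x_1+1}{3},\frac{x_2+3}{4}\Big),\qquad
	\Big(\frac{x_1+2}{3},\frac{x_2}{2}\Big).
\]
Here $\eta_1=1$ and $\sigma_1=0$, while $2^{-\eta_2}+4^{-\eta_2}=1$ and
$\sigma_2=\log_3(2)$. Therefore
\[
	\Cdim_A(K)=1<\dim_A(K)=\log_2\Big(\frac{1+\sqrt5}{2}\Big)+\log_3(2)\approx1.325.
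\]
So the dichotomy fails for a carpet with three disjoint pieces, and the exception
in Theorem~\ref{thm-plane} is needed.

Our starting point is an idea of Anttila and Rutar~\cite{AR}: plant a pattern of
the projection in many small pieces of $K$, line these copies up by pigeonholing,
and squeeze the result with one of the maps. Without domination the pieces need not
be transverse to the squeezing direction, and when $d>2$ the squeezing distorts the
fibers. We deal with both problems by averaging entropies over scales, in the manner
of~\cite{HS}, and also over the amount of squeezing. Shears require a separate argument.

One question is only partly answered here. Fraser~\cite[Question 17.5.1]{FraBook}
asked about formulas for $\dim_A(K)$ in terms of a projection and a fiber of $K$
itself. Under strong separation, \cite{AR} and Theorem~\ref{thm-fibers} provide such
formulas for three classes of planar systems. We do not have one for the remaining
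systems, for instance for general systems containing a shear.

\section{Preliminary results}\label{sec-prelim}

Recall that $\dim_A(X)$ is the infimum of those $\alpha$ for which every ball of
radius $R$ in $X$ is covered by $O((R/r)^\alpha)$ balls of radius $r$, uniformly in
$0<r<R$. We write $s=\dim_A(K)$, and $N(U,\eps)$ for the closed $\eps$-neighborhood of $U$.
The letters $c,C$ denote positive constants which may change from line to line.
Dyadic cubes are half-open, and those of generation $j$ have side $2^{-j}$.

We change linear coordinates freely, as we only use that $\|A_w\|\ra0$ with the
length of $w$. Given $x\in K$ and $0<\delta<1$, stopping along an address of $x$ gives a
word $w$ with $x\in f_w(K)$ and $c\delta\leq\|A_w\|\leq\delta$. The same is true with
$\|\psi A_w\|$ in place of $\|A_w\|$, for any unit functional $\psi$. In that case too
$\diam f_w(K)\ra0$ as $\delta\ra0$, uniformly in $x$.

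The relation $\prec$ is transitive. The patterns of $X$ are closed under translation,
scaling and Hausdorff limits, and $W\prec X$ implies $MW\prec MX$ for every linear map $M$.
It follows that the set of matrices
\[
	\cS=\{M : MK\prec K\}
\]
contains every $A_w$, and is closed under products, scalar multiples and limits.
If $M\in\cS$ and $W\prec K$, then $MW\prec K$. In particular, for a proximal word,
\begin{equation}\label{eq-flatten}
	F\prec\phi K\quad\Longrightarrow\quad Fe\prec K.
\end{equation}

We use three known facts about a compact set $X\subset\R^d$. First, $W\prec X$ implies
$\dim_A(W)\leq\dim_A(X)$ and $\Cdim_A(W)\leq\Cdim_A(X)$; see \cite[Proposition 2.1]{Mac}
and \cite[Section 6.1]{MT}. Second, quasi-symmetric maps cannot lower the Hausdorff
dimension of $[0,1]\times E$ \cite[Proposition 4.1.11]{MT}. These two facts
give~\eqref{eq-kappa}. Third, $\Cdim_A(X)=0$ if $X$ is uniformly disconnected
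\cite[Theorem 4.1]{Tys}. This means that, for some $C$, no $r/C$-chain (a sequence with
steps at most $r/C$) in $X$ leads from the center of a ball of radius $r$ to its
complement. If $X$ is not uniformly disconnected, then a limit of rescaled chains is a
non-degenerate continuum $W\prec X$.

The following form of Furstenberg's microset argument~\cite{Fur} is essentially
the one used in~\cite{AR}.

\begin{lemma}\label{lem-zoom}
Let $0<\tau'<\tau$ and $D,M\in\N$, and let $m$ be sufficiently large. Suppose that
$\Sigma\subset[0,1)^D$ meets at least $2^{\tau m}$ dyadic cubes of generation $m$.
Then there are a dyadic cube $Q$ of generation $p\leq m-M$ and a probability measure
$\nu$ on a finite subset of $\Sigma\cap Q$ which gives mass at most $2^{-\tau'j}$ to
each dyadic cube of generation $p+j$, for $1\leq j\leq M$.
\end{lemma}
\begin{proof}
Keep one point of $\Sigma$ in each cube of generation $m$ that it meets. Choose $Q$, of
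generation $p\leq m$, to maximize $2^{\tau'p}\#(\Sigma\cap Q)$. This quantity lies between
$2^{\tau m}$ and $2^{\tau'm+D(m-p)}$, so $m-p\geq M$ for large $m$. By maximality,
normalized counting measure on $\Sigma\cap Q$ will do.
\end{proof}

Call a compact set $E\subset[0,1]^D$ \emph{$\tau$-thick} if it carries a probability
measure with $\nu(B(z,r))\leq6^Dr^\tau$ for all balls, and if moreover $E=[0,1]^D$ when
$\tau=D$. Such a set has $\dim_H(E)\geq\tau$. Suppose that we apply Lemma~\ref{lem-zoom}
repeatedly, with $M\ra\infty$ and $\tau'\ra\tau_0$, and rescale each $Q$ to the unit cube.
Then a subsequence of the supports of the measures converges to a $\tau_0$-thick set.
(When $\tau_0=D$, every dyadic cube eventually has positive mass.)

In particular, every compact $X\subset\R^D$ has a $\dim_A(X)$-thick pattern.
For $X\subset\R$, it follows that $\dim_A(X)=1$ if and only if $[0,1]\prec X$,
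and that otherwise $X$ is uniformly disconnected.

\section{Assouad dimension}\label{sec-dima}

We work under the following replacement for domination.

\smallskip
\noindent\textbf{Condition (T).} There are triples of words $(g_i,u_i,v_i)$, $1\leq i\leq J$,
where $g_i$ is proximal with associated $e_i$ and $\phi_i$, so that for every word $w$,
\[
	\max_i\big|\phi_i(A_{u_i}A_wA_{v_i}e_i)\big|\geq c\|A_w\|.
\]

\begin{lemma}\label{lem-T}
Let $g$ be a proximal word. An irreducible system satisfies \textup{(T)} with all
$g_i=g$. An almost multiplicative system satisfies \textup{(T)} with the single triple
$(g,\emptyset,\emptyset)$. A system of mixed type satisfies \textup{(T)} with $J=2$ and $\phi_i=x_i$.
\end{lemma}
\begin{proof}
In the first case the vectors $A_ve$ span $\R^d$ and the functionals $\phi A_u$ span its
dual. Choose a basis from each family. The maximum of $|\phi(A_uMA_ve)|$ over the chosen
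$u,v$ is then a norm on matrices $M$. In the second case, divide
$\|A_g^nA_wA_g^n\|\geq c^2\|A_g^n\|^2\|A_w\|$ by $a^{2n}$ and let $n\ra\infty$.
The third case is clear, with $u_i,v_i$ empty.
\end{proof}

Assume (T), and let $\eta_i=\dim_A(\phi_iK)$. By \eqref{eq-flatten}, $\eta_i\leq s$.
To each $i$ we attach linear coordinates $(t,z)\in\R\times\R^{d-1}$ in which $t=\phi_i$
and $e_i=(1,0)$. After replacing $g_i$ by a power, $A_{g_i}$ is a multiple of a map
\[
	G(t,z)=(t,Bz),\qquad\|B\|\leq\tfrac12\ \text{in the supremum norm}.
\]
Note that $G^nK$ lies in a rescaled translate of $K$ for each $n\geq0$.
Theorem~\ref{thm-main} will follow from the next result.

\begin{proposition}\label{prop-product}
Assume \textup{(T)}. There is a constant $c_0>0$ so that the following hold for any
patterns $F_i\prec\phi_iK$, $1\leq i\leq J$.
\begin{enumerate}
\item For some $i$ there are $\lambda$ with $c_0\leq|\lambda|\leq1$ and an
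$(s-\eta_i)$-thick set $E$ so that $\lambda F_i\times E\prec K$, in the coordinates
attached to $i$.
\item If the only triple is $(g,\emptyset,\emptyset)$, then the same holds with a
$\Delta$-thick set $E$.
\end{enumerate}
\end{proposition}

We first find copies of the $F_i$ near every point of $K$.

\begin{lemma}\label{lem-window}
There is $c_0>0$, independent of the $F_i$, so that for each $\theta>0$ there are
$\Lambda,\delta_0>0$ with the following property. Every pair $(x,\delta)$, with $x\in K$
and $0<\delta<\delta_0$, can be assigned a \emph{type} $i$ so that, for every $0<r\leq\delta$,
\[
	y+\lambda F_i\subset N\Big(\phi_i\big(K\cap B(f_{u_i}(x),\Lambda\delta)\big),\theta r\Big)
\]
for some $y\in\R$ and some $\lambda$ with $c_0r\leq|\lambda|\leq r$.
\end{lemma}
\begin{proof}
Constants in this proof do not depend on $\theta$ or the $F_i$. By \eqref{eq-flatten}, for
each $i$ some translate of $\lambda_iF_ie_i$ lies in $N(K,\theta|\lambda_i|)$, where
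$\lambda_i\neq0$. Let $\delta_0=\min_i|\lambda_i|$. The map $A_{g_i}^n$ multiplies $e_i$ by
a number comparable to $\|A_{g_i}^n\|$. So, applying a power of $f_{g_i}$, for each
$0<\ell\leq\delta_0$ we find a set
\[
	\Gamma=b+\lambda'F_ie_i\subset N(K,C\theta\ell),\qquad c\ell\leq|\lambda'|\leq\ell.
\]
Choose $w$ with $x\in f_w(K)$ and $c\delta/\delta_0\leq\|A_w\|\leq\delta/\delta_0$.
Let the type $i$ be an index attaining the maximum in (T). Given $r\leq\delta$, take
$\ell=c_1r/\|A_w\|$, which is at most $\delta_0$ if the constant $c_1$ is small. Put
$f=f_{u_i}\circ f_w\circ f_{v_i}$. Then $\phi_i(f(\Gamma))=y+\lambda F_i$ with
$cc_1r\leq|\lambda|\leq Cc_1r$, and this set lies within $Cc_1\theta r$ of $\phi_i(f(K))$.
Also $f(K)\subset K\cap B(f_{u_i}(x),C\delta/\delta_0)$. Take $c_1$ so that $Cc_1\leq1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-product}]
Let $\tau_i=s-\eta_i$ in part (1), and $\tau_1=\Delta$ in part (2). If some $\tau_i$
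is zero we are done by \eqref{eq-flatten}, so suppose that all are positive.
Fix small $\gamma,\theta>0$ and a large $M$. We choose further parameters in this order.
\begin{itemize}
\item Take $m\geq(d+1)/\gamma$ large enough for Lemma~\ref{lem-zoom} to apply with $M$ and the
exponents $\tau_i-6J\gamma<\tau_i-5J\gamma$. We also require that, in each of our coordinate
systems, a rescaled translate of $K$ meets at most $2^{(s+\gamma)m}$ of the
descendants $m$ generations below any dyadic cube. We require the same of $\phi_iK$,
with $\eta_i$ in place of $s$.
\item Take $\Lambda,\delta_0$ from Lemma~\ref{lem-window}, and $m'$ with $2^{-m'}\leq\theta2^{-m}$.
\item Take $n_0$ and $L$ large in terms of the above, and let $n_j=n_0+jm$ for $0\leq j\leq L$.
\item Finally, let $n$ be a very large multiple of $m$, chosen together with the set $\Sigma$ below.
\end{itemize}

In part (1), the definition of $s$ provides $R<\delta_0$ and an $R2^{-n}$-separated set
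$\Sigma\subset K$ with $\diam\Sigma\leq R$ and $\#\Sigma\geq2^{(s-\gamma)n}$.
In part (2), we find such a set, with $\Delta$ in place of $s$, in a pattern contained
in $\ker\phi$, and approximate it in $K$. Thus in part (2) we have
$\#\Sigma\geq2^{(\Delta-\gamma)n}$ and also $\diam\phi(\Sigma)\leq R2^{-n}$.

Let $X$ be a uniformly distributed point of $\Sigma$. For a given $i$, write
$f_{u_i}(X)=(t,z)$ in the coordinates attached to $i$, and put
\[
	T_k=\lfloor2^kt/R\rfloor,\qquad
	Y_{k,j}=\lfloor2^kB^{n_j}z/R\rfloor,\qquad
	P_{k,j}=(T_k,Y_{k,j}).
\]
So $P_{k,j}$ labels the dyadic cube of generation $k$ containing $G^{n_j}f_{u_i}(X)/R$.
We write $H$ for Shannon entropy in base $2$. Averages are over $k\in\{0,m,\ldots,n-m\}$
and $j\in\{1,\ldots,L\}$.

\smallskip
\noindent\textbf{Step 1: choosing a scale.} We claim that there are $i$ and $k$ so that,
after conditioning on the event that $(X,R2^{-k})$ has type $i$,
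\begin{equation}\label{eq-step1}
	\avg_j H(Y_{k+m,j}\mid P_{k,j})\geq(\tau_i-4J\gamma)m.
\end{equation}

The variable $P_{0,j}$ takes boundedly many values, and $P_{n,j}$ determines $X$ up to a
number of choices which does not depend on $n$. In part (1), the chain rule therefore gives,
for all $i,j$ and large $n$,
\begin{equation}\label{eq-chain}
	\avg_k H(P_{k+m,j}\mid P_{k,j})\geq(s-2\gamma)m.
\end{equation}
Choose $i$ so that the events $\Omega_k=\{(X,R2^{-k})\text{ has type }i\}$ satisfy
$\avg_k\PP(\Omega_k)\geq1/J$. Let $(s+\gamma)m-D_{k,j}$ be the value of
$H(P_{k+m,j}\mid P_{k,j})$ for the law of $X$ conditioned on $\Omega_k$ (with $D_{k,j}=0$
if $\Omega_k$ is empty). By the choice of $m$, this entropy is at most $(s+\gamma)m$
for any law on $\Sigma$. Hence $D_{k,j}\geq0$, and for the original law
\[
	H(P_{k+m,j}\mid P_{k,j})\leq1+(s+\gamma)m-\PP(\Omega_k)D_{k,j}.
\]
With \eqref{eq-chain} this gives $\avg_{k,j}\PP(\Omega_k)D_{k,j}\leq4\gamma m$. So some $k$
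has $\PP(\Omega_k)>0$ and $\avg_jD_{k,j}\leq4J\gamma m$. Since
$H(T_{k+m}\mid T_k)\leq(\eta_i+\gamma)m$ for any law, \eqref{eq-step1} follows.

In part (2) there is only one type, \eqref{eq-chain} holds with $\Delta$ in place of $s$,
and $T_{k+m}$ takes at most two values. So \eqref{eq-step1} holds for some $k$ here too.

\smallskip
\noindent\textbf{Step 2: alignment.} From now on $i$ and $k$ are fixed and $X$ has the
conditioned law. Let $\delta=R2^{-k}$ and $\rho=2^{-m'}\delta$. We record the projection of
the part of $K$ near $f_{u_i}(X)$ by the random set of integers
\[
	Z=\big\{\lfloor\phi_i(p)/\rho\rfloor-2^{m'}T_k \ :\ p\in K\cap B(f_{u_i}(X),\Lambda\delta)\big\}.
\]
The number of possible values of $Z$ is bounded in terms of $\Lambda$ and $m'$ alone.
We may therefore suppose that $L$ was chosen with $H(Z)\leq L$.

As $\|(2B)^m\|\leq1$, the value of $Y_{k,j-1}$ leaves at most $2^{d-1}$ possibilities for
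$Y_{k+m,j}$. Thus $H(Z\mid P_{k,j-1})\leq H(Z\mid T_k,Y_{k+m,j})+d$. Since $Y_{k+m,j}$
determines $Y_{k,j}$, the symmetry of mutual information gives
\begin{align*}
	H(Y_{k+m,j}\mid P_{k,j})-H(Y_{k+m,j}\mid P_{k,j},Z)
	&=H(Z\mid P_{k,j})-H(Z\mid T_k,Y_{k+m,j})\\
	&\leq H(Z\mid P_{k,j})-H(Z\mid P_{k,j-1})+d.
\end{align*}
The right hand side telescopes, so its average over $j$ is at most $1+d\leq\gamma m$.
By \eqref{eq-step1}, some $j$ has $H(Y_{k+m,j}\mid P_{k,j},Z)\geq(\tau_i-5J\gamma)m$.
Consequently there is a set $\Sigma'\subset\Sigma$ of points of type $i$ on which $P_{k,j}$
and $Z$ are constant, while $Y_{k+m,j}$ takes at least $2^{(\tau_i-5J\gamma)m}$ values.

\smallskip
\noindent\textbf{Step 3: the product.} The points $B^{n_j}z/\delta$ coming from $\Sigma'$
lie in one unit dyadic cube. Lemma~\ref{lem-zoom} gives a subcube of side $r/\delta$,
where $2^{-m}\delta\leq r\leq\delta$, and a measure on the points in it. Let $\delta^{-1}E'$
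be its support.

Apply Lemma~\ref{lem-window} with this $r$ to one point of $\Sigma'$, obtaining $y+\lambda F_i$.
Because $T_k$ and $Z$ are constant on $\Sigma'$ and $\rho\leq\theta r$, the same set
$y+\lambda F_i$ lies within $2\theta r$ of $\phi_i(K\cap B(f_{u_i}(x),\Lambda\delta))$ for
\emph{every} $x\in\Sigma'$. The map $G^{n_j}$ does not change $\phi_i$, and it reduces the extent
of each of these balls in the $z$-directions to $C2^{-n_0}\Lambda\delta$. This is at most
$\theta r$ if $n_0$ is large. Hence
\[
	(y+\lambda F_i)\times E'\subset N(G^{n_j}K,C\theta r).
\]
Rescale by $1/r$, and let $\gamma,\theta\ra0$ and $M\ra\infty$. Along a subsequence $i$ is constant,
$\lambda/r$ converges, and the rescaled and translated sets $E'$ converge to a $\tau_i$-thick set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Let $\eta=\dim_A(\phi K)$, and apply Proposition~\ref{prop-product}(1) with every $F_i$
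equal to an $\eta$-thick pattern $F$ of $\phi K$. Then $\dim_H(F)=\eta$ and
$\dim_H(E)\geq s-\eta$. Equality holds, since
$\dim_H(F)+\dim_H(E)\leq\dim_H(\lambda F\times E)\leq s$. This also shows that $\Delta\geq s-\eta$.
In the almost multiplicative case, part (2) of the proposition gives $\eta+\Delta\leq s$.

Now suppose that the system is strongly irreducible. As $\eta\leq\min\{1,s\}$, we must
show that $\eta<s$ implies $\eta=1$. We build an interval by repeatedly adding two-point
sets, much as in~\cite{FHOR}.

For each non-zero $z\in\ker\phi$ there is a word $u$ with $\phi(A_ue)\neq0$ and
$\phi(A_uz)\neq0$. If not, the functionals $\phi A_u$ lie in a union of two proper subspaces.
The smallest finite union of subspaces containing them is invariant, so its components of
largest dimension are permuted by the $A_i$. Their annihilators contradict strong
irreducibility. By compactness, there is a finite set $U$ of words with $\phi(A_ue)\neq0$
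for all $u\in U$, and with $\max_{u\in U}|\phi(A_uz)|\geq c|z|$ on $\ker\phi$.

Let $F\prec\phi K$ be finite, and take $\lambda F\times E\prec K$ from
Proposition~\ref{prop-product}(1). Since $s-\eta>0$, thickness gives two points of $E$ whose
distance is bounded below independently of $F$. Now $\phi A_u(\lambda F\times E)\prec\phi K$
for each $u$. Choosing $u\in U$ to separate the two points, and dividing by $\lambda\phi(A_ue)$,
we obtain
\[
	F+\{0,t\}\prec\phi K\quad\text{for some $t$ with }c\leq|t|\leq C,
\]
where $c$ and $C$ do not depend on $F$. Start with $F=\{0\}$ and repeat this $n$ times.
The resulting pattern has diameter at least $cn$ and no gap longer than $C$.
Rescaling and letting $n\ra\infty$ gives $[0,1]\prec\phi K$.
\end{proof}

\section{Conformal Assouad dimension}\label{sec-cdima}

\begin{proof}[Proof of Theorem~\ref{thm-cdima}]
If $\dim_A(\phi K)=1$, then Proposition~\ref{prop-product}(1) with $F_i=[0,1]$ gives a
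comb of dimension $s$, and $K$ is minimal by~\eqref{eq-kappa}.

If $K$ is not uniformly disconnected, there is a non-degenerate continuum $W\prec K$.
By irreducibility, some $\phi A_u$ is not constant on $W$. Then $\phi A_uW\prec\phi K$ is an
interval, so $\dim_A(\phi K)=1$. The final assertion now follows from Theorem~\ref{thm-main}.
\end{proof}

For the rest of the paper $d=2$. Two more lemmas are needed for reducible systems.
The first is based on the Fourier analytic proof of Marstrand's projection theorem,
due to Kaufman and Falconer; see~\cite[Chapters 4 and 5]{Mat}.

\begin{lemma}\label{lem-shear}
Suppose that $\cS$ contains the shear $P(x,y)=(x+y,y)$, and that $s>1$. Then
$[0,1]\times E\prec K$ for some $(s-1)$-thick set $E$.
\end{lemma}
\begin{proof}
Fix $0<\beta<(s-1)/2$ and a large $m$, and put $\theta=2^{-2m}$. Let $J$ be an integer much
larger still. The constants below do not depend on $m$ or $J$.

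The image of $K$ under $(x,y)\mapsto(x,Jy)$ has an $s$-thick pattern $W$, with
measure $\mu$. Undoing this map, applying $P^n$ and scaling by $J$, we see that
\[
	W_n=\{(Jx+ny,\,y):(x,y)\in W\}\prec K\qquad\text{for all }n\geq0.
\]
For $\tau\in[1,2]$ let $\psi_\tau(x,y)=x+\tau y$. For a dyadic square $Q$ of side $\ell$, let
$\mu_Q=\mu|_Q$. The Fourier formula for energy and the bound $\mu(B(p,r))\leq Cr^s$ give, for
$\alpha\in\{0,\beta\}$,
\[
	\int_1^2\!\!\int_\R|\xi|^{2\alpha}|\widehat{\mu_Q}(\xi,\tau\xi)|^2\,d\xi\,d\tau
	\leq C\iint\frac{d\mu_Q(p)\,d\mu_Q(p')}{|p-p'|^{1+2\alpha}}
	\leq C\mu(Q)\ell^{s-1-2\alpha}.
\]
Let $Q$ range over the squares of generation $m$, and $Q'$ over those of generation $2m$.
We can choose $\tau$ so that the projections of $\mu_Q$ and $\mu_{Q'}$ under $\psi_\tau$
have densities $f_Q$ and $f_{Q'}$ with
\begin{equation}\label{eq-sobolev}
	\sum_Q\|f_Q\|_2^2\leq C2^{-m(s-1)},\qquad
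	\sum_{Q'}\int|\xi|^{2\beta}|\widehat{f_{Q'}}(\xi)|^2\,d\xi\leq C.
\end{equation}
We take $f_{Q'}$ to vanish outside $\psi_\tau(W\cap\overline{Q'})\subset[0,3]$.

Call $t$ \emph{good} for $Q'$ if $f_{Q'}(t+h\theta/J)>0$ for all integers $0\leq h\leq2/\theta$.
The integral of $f_{Q'}$ over the remaining points is at most
\[
	\sum_h\int_0^3|f_{Q'}(t)-f_{Q'}(t+h\theta/J)|\,dt\leq C\theta^{-1}J^{-\beta},
\]
by the Cauchy--Schwarz inequality, Plancherel's theorem and~\eqref{eq-sobolev}.
For large $J$ the sum of these bounds over $Q'$ is at most $1/2$. Let $U_Q\subset[0,3]$ be the
set of points which are good for some $Q'\subset Q$. Then $\sum_Q\int_{U_Q}f_Q\geq1/2$, so
Cauchy--Schwarz and \eqref{eq-sobolev} give $\sum_Q|U_Q|\geq c2^{m(s-1)}$. Hence some $t$ belongs
to $U_Q$ for at least $c2^{m(s-1)}$ squares $Q$. The closures of these squares meet the line
$\psi_\tau=t$, so at most four lie in any row.

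For each such $Q$, choose $Q'\subset Q$ for which $t$ is good, and let $y_Q$ be the height of the
center of $Q'$. Write $\tau J=n+\omega$ with $n\in\N$ and $0\leq\omega<1$, so that
$Jx+ny=J\psi_\tau(x,y)-\omega y$. Then $W_n$ has a point within $C\theta$ of
$(Jt+h\theta-\omega y_Q,\,y_Q)$ for each $0\leq h\leq2/\theta$. As $0\leq\omega y_Q\leq1$,
\[
	[Jt,Jt+1]\times\{y_Q\}\subset N(W_n,C2^{-2m}).
\]
The heights $y_Q$ meet at least $c2^{m(s-1)}$ dyadic intervals of generation $m$. Apply
Lemma~\ref{lem-zoom} to them, and rescale the resulting interval to unit length. The teeth only
become longer, and the error is at most $C2^{-m}$. Now let $m\ra\infty$.
\end{proof}

The second lemma bounds conformal dimension from above. We use one half of the
characterization of $\Cdim_A$ by combinatorial modulus. This is due to Carrasco
Piaggio~\cite{Car} for uniformly perfect spaces, and to Murugan~\cite{Mur} in general.

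\begin{theorem}[{\cite{Car,Mur}}]\label{thm-modulus}
Let $X$ be a compact doubling metric space and $p>0$. Given $C_0\geq1$, $x\in X$, $0<r<R$ and
a maximal $r$-separated set $\cN\subset X$, call $\rho:\cN\ra[0,\infty)$ admissible if its sum over
the points of each $C_0r$-chain in $\cN$ from $B(x,R)$ to $X\setminus B(x,2R)$ is at least one.
Suppose that, for each $C_0$, the infimum of $\sum\rho^p$ over admissible $\rho$ tends to zero
uniformly as $r/R\ra0$. Then $\Cdim_A(X)\leq p$.
\end{theorem}

\begin{lemma}\label{lem-upper}
If $X\subset\R^2$ is compact, $\dim_A(x_2(X))<1$ and $\kappa(X)\geq1$, then $\Cdim_A(X)=\kappa(X)$.
\end{lemma}
\begin{proof}
Let $p>1+\tau>\kappa(X)$, and fix $C_0$. Consider a chain as in Theorem~\ref{thm-modulus}, with
$r/R$ small, stopped when it first leaves $B(x,2R)$. It lies in $B(x,3R)$ and has at least
$R/(C_0r)$ distinct points. Since $x_2(X)$ is uniformly disconnected, its height stays within
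$Cr$ of its initial height $y$. Divide the horizontal projection of $B(x,3R)$ into $24$ intervals of
length $R/4$. The chain crosses one of them, say $I$. So $y$ belongs to
\[
	H_I=\{y:|y-x_2(x)|\leq R,\ I\times\{y\}\subset N(X,C'r)\},
\]
for a suitable constant $C'$.

Once $R/r$ is large enough, each $H_I$ can be covered by $(R/r)^\tau$ intervals of length $r$.
Otherwise we apply Lemma~\ref{lem-zoom} to a sequence of counterexamples. It gives intervals of
heights of length $\ell\leq2R$, with $\ell/r\ra\infty$. Rescaling by $1/\ell$, we find
$[0,\frac18]\times E\prec X$ with $E$ a $\tau$-thick set. This contradicts $\kappa(X)<1+\tau$.

Let $\rho=C_0r/R$ at the points of $\cN\cap B(x,3R)$ whose height is within $Cr$ of some $H_I$, and
let $\rho=0$ elsewhere. Then $\rho$ is admissible, and $\sum\rho^p=O((R/r)^{1+\tau-p})\ra0$.
Thus $\Cdim_A(X)\leq p$, and \eqref{eq-kappa} completes the proof.
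\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-plane}]
If $K$ is uniformly disconnected, then $\kappa(K)=\Cdim_A(K)=0$. So we may assume that there is
a non-degenerate continuum $W\prec K$. In particular $s\geq1$. We treat four cases, and then check
that there are no others. Apart from the stated exception, each case yields a comb of dimension $s$.

\smallskip
\noindent\textbf{Case 1: the system is irreducible.} If the matrices $|\det A_w|^{-1/2}A_w$ were
bounded, their closure would be a compact group and the system would be conformal. So some
sequence $A_{w_n}/\|A_{w_n}\|$ converges to a map $x\mapsto\psi(x)v$ of rank one. Choose $u$ with
$\psi(A_uv)\neq0$. Then $uw_n$ is proximal for large $n$, and Theorem~\ref{thm-cdima} applies.

\smallskip
\noindent\textbf{Case 2: $\cS$ contains a conjugate of the shear $P$.} Change coordinates so that
$P\in\cS$. If $s>1$, use Lemma~\ref{lem-shear}. If $s=1$, note that $\cS$ contains $\lim P^n/n$, which
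is the map $(x,y)\mapsto(y,0)$. Either $W$ or its image under this map is a non-degenerate segment.

\smallskip
\noindent\textbf{Case 3: the system is almost multiplicative and proximal.} If $\phi$ is not constant on
$W$, then $[0,1]\prec\phi K$, and we use Proposition~\ref{prop-product}(1). Otherwise $W$ is a segment
parallel to $\ker\phi$, so $\Delta=1$. Then Proposition~\ref{prop-product}(2) gives
$\lambda F\times[0,1]\prec K$ with $\dim_H(F)=\dim_A(\phi K)$. This comb has dimension $s$ by
Theorem~\ref{thm-main}.

\smallskip
\noindent\textbf{Case 4: the system is of mixed type.} One coordinate is not constant on $W$, say $x_1$.
Then $\eta_1=1$, and $\kappa(K)\geq1$ by \eqref{eq-flatten}. If $\eta_2=1$ too, use
Proposition~\ref{prop-product}(1) with $F_1=F_2=[0,1]$. If $\eta_2<1$, we are in the exceptional case,
and Lemma~\ref{lem-upper} gives $\Cdim_A(K)=\kappa(K)$.

\smallskip
It remains to show that a reducible system which is not in Case 2 is in Case 3 or Case 4. Write
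\[
	A_w=\begin{pmatrix}a_w&b_w\\0&c_w\end{pmatrix},\qquad h_w(x)=\frac{a_wx+b_w}{c_w}.
\]
Then $h_{uv}=h_u\circ h_v$, and $h_w$ determines $A_w$ up to a scalar. As $\cS$ is closed and we are not
in Case 2, no non-trivial translation is a limit of maps $h_w$.

Suppose that one generator $h_i$ is a strict contraction and another is a strict expansion. If the
generators have a common fixed point, the system is of mixed type. If not, there are a contraction $h_u$
and an expansion $h_v$ with distinct fixed points $x_u,x_v$. (If the two generators share a fixed
point, compose a high power of the contraction with a generator which moves that point.) After squaring,
their slopes $\alpha<1<\beta$ are positive. Choose $p,q\ra\infty$ with $\alpha^p\beta^q\ra1$. Then
$h_u^p\circ h_v^q$ converges to translation by $x_u-x_v$, a contradiction.

Suppose next that no generator expands. Those which are isometries generate no non-trivial translation,
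so they lie in a group of order at most two. Since the system is not conformal, some generator is a strict
contraction, and so the system is proximal. Each $h_w$ is a composition of strict contractions from a
fixed finite list with one element of this group. So $h_w(0)=b_w/c_w$ is bounded, and $\|A_w\|$ is
comparable to $|c_w|$. Thus we are in Case 3. If no generator contracts, the same argument applied to the
maps $h_w^{-1}$ shows that $\|A_w\|$ is comparable to $|a_w|$, with the same conclusion.
\end{proof}

\section{Bara\'nski carpets and rotations}\label{sec-fibers}

To prove Theorem~\ref{thm-fibers} we pass between fibers of $K$ and fibers of its patterns.
One direction needs no separation, and adapts the pigeonholing argument of~\cite{AR}.

\begin{lemma}\label{lem-fiber}
Let $(t,z)$ be coordinates in which $\diag(1,b)\in\cS$ for some $0<b<1$, and let $F\subset\R$ be compact.
Suppose that for each $\theta>0$ there is $q\geq1$ so that, for every word $w$, some set $y+\lambda F$ with
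$q^{-1}\|tA_w\|\leq|\lambda|\leq q\|tA_w\|$ lies in $N(t(f_w(K)),\theta|\lambda|)$. Let
$\sigma=\sup_{t_0}\dim_H(K\cap\{t=t_0\})$. Then $F\times\beta E\prec K$ for some $\sigma$-thick set $E$
and some $\beta\neq0$.
\end{lemma}
\begin{proof}
We have $F\prec t(K)$ and $\diag(1,0)\in\cS$, which settles the case $\sigma=0$. Otherwise fix
$0<\sigma''<\sigma'<\sigma$, $M$ and $\theta$, and choose a fiber $\Sigma=K\cap\{t=t_0\}$ of dimension
greater than $\sigma'$. For small $\delta$, assign to each $x\in\Sigma$ a word $w$ with $x\in f_w(K)$ and
$c\delta\leq\|tA_w\|\leq\delta$. Color $x$ by the set of intervals of a grid of mesh $c\theta\delta/q$ which
meet $t(f_w(K))$. The number of colors is bounded independently of $\delta$. So for a large $m$, also
independent of $\delta$, the heights of some color class meet $2^{\sigma'm}$ dyadic intervals of
generation $m$ inside one unit dyadic interval.

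Take $\delta$ so small that $q\delta\leq2^{-m}$ and all the sets $f_w(K)$ used have diameter at most
$\theta2^{-m}$. Lemma~\ref{lem-zoom}, with exponents $\sigma''<\sigma'$, gives an interval of length
$r\geq2^{-m}$ and a measure supported on a set $E'$ of heights from this class. Take $y+\lambda F$ from the
hypothesis, for one point of the class. Then each point of $(y+\lambda F)\times E'$ is within
$2\theta|\lambda|$ horizontally, and $\theta r$ vertically, of some point of $K$. As $|\lambda|\leq r$,
there is $n\geq0$ with $b|\lambda|<b^nr\leq|\lambda|$. Apply $\diag(1,b)^n$, divide by $\lambda$, and let
$\theta\ra0$, $M\ra\infty$ and $\sigma''\ra\sigma$.
\end{proof}

The other direction uses a familiar description of tangents; compare \cite{BKR,BKY,AR}.

\begin{lemma}\label{lem-pieces}
If the system has bounded neighborhoods, then every $W\prec K$ is covered by finitely many closed
\emph{pieces}. Each is either an invertible affine image of $K$, or a set $\psi^{-1}(V)$, where
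$\psi\neq0$ is a linear functional and $V\subset\R$ is an affine copy of $K\cap L$ for some line $L$.
For a diagonal system, pieces of the first kind are diagonal affine images, and for the second kind either
$\psi=x_2$ and $L$ is vertical, or $\psi=x_1$ and $L$ is horizontal.
\end{lemma}
\begin{proof}
We may assume that $W$ is not a point. Let $W\subset N(h_k(K),1/k)$, where $h_k$ scales by $\lambda_k$.
We pass to subsequences freely. If $\lambda_k$ is bounded, then $W$ lies in a rescaled translate of $K$.
Otherwise $h_k(K)\cap N(W,1)$ is covered by a fixed number of sets $H_k(K)$, $H_k=h_k\circ f_w$, each of
which meets $N(W,1)$, and where the smaller singular value $\alpha_k$ of $H_k$ is comparable to $1$.
Consider one such sequence $H_k$.

If its linear parts are bounded, it converges to an invertible affine map, giving a piece of the first
kind. If not, let $v_k$ be a most contracted unit vector, with image $\alpha_ku_k$. The set
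$H_k^{-1}(N(W,1))$ lies within $o(1)$ of a line parallel to $v_k$, and these lines converge to a line $L$.
Also $\langle H_k(p),u_k\rangle=\alpha_k\langle p,v_k\rangle+y_k$ with $y_k$ bounded. So every point $p'\in W$
which is a limit of points of $H_k(K)$ satisfies $\langle p',u\rangle\in\alpha\langle K\cap L,v\rangle+y$,
where $u,v,\alpha,y$ are the limits. For a diagonal system, $u_k$ and $v_k$ lie on the same axis.
\end{proof}

Suppose that $W\prec K$ is a comb and that $K$ contains no segment. By Baire's theorem, each tooth has a
subsegment inside one piece. That piece must be of the second kind, with $\psi$ constant along the teeth.
As there are finitely many pieces,
\begin{equation}\label{eq-teeth}
	\dim_H(W)\leq1+\dim_H(K\cap L)\quad\text{for some line }L.
\end{equation}
For a diagonal system and horizontal teeth, it suffices that $K$ contains no horizontal segment,
and then $L$ is vertical.

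\begin{proof}[Proof of Theorem~\ref{thm-fibers}(1)]
Let $F_i$ be an $\eta_i$-thick pattern of $x_i(K)$. Each $x_i(f_w(K))$ is a similar copy of $x_i(K)$,
so Lemma~\ref{lem-fiber} applies with $t=x_i$ and $F=F_i$. It gives a pattern of dimension at least
$\eta_i+\sigma_i$, which is a comb if $\eta_i=1$ or $\sigma_i=1$. This proves both lower bounds.

Proposition~\ref{prop-product}(1) gives $W=\lambda F_i\times E\prec K$ for some $i$, where $E$ is
$(s-\eta_i)$-thick. The product measure on $W$ gives mass $O(r^s)$ to balls of radius $r$, and some piece from
Lemma~\ref{lem-pieces} has positive measure. If it is of the first kind, Fubini's theorem gives
$\sigma_i\geq s-\eta_i$. If it is $x_2^{-1}(V)$, then
\[
	s\leq\dim_H\big(x_1(W)\times V\big)\leq\dim_A(x_1(W))+\dim_H(V)\leq\eta_1+\sigma_1,
\]
and the case $x_1^{-1}(V)$ is symmetric. This proves the formula for $\dim_A(K)$.

By Theorem~\ref{thm-plane} it remains to bound $\kappa(K)$ from above. If $\eta_1,\eta_2<1$, no segment is
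a pattern of $K$, so $\kappa(K)=0$. Suppose then that $\eta_1=1$. If $\eta_2=1$ or $\sigma_2=1$, the claimed
value is $s$ and there is nothing to prove. Otherwise the teeth of every comb $W\prec K$ are horizontal,
and $K$ contains no horizontal segment. So $\kappa(K)\leq1+\sigma_1$ by~\eqref{eq-teeth}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-fibers}(2)]
Choose coordinates in which $A_h$ is a multiple of a rotation. Then $\cS$ contains all rotations. It also
contains an invertible matrix which is not a similarity. By the singular value decomposition, it therefore
contains $\diag(1,b)$ for some $0<b<1$, and so $\diag(1,0)$, in every rotated coordinate system $(t,z)$.
In particular, the projections of $K$ to lines are all patterns of one another. Let $Y$ be one of them.

Let $F\prec Y$ and $\theta>0$. Some translate of $\lambda F\times\{0\}$ lies in $N(K,\theta|\lambda|)$,
where $\lambda\neq0$. Its image under $f_h$ has comparable size, and makes a fixed non-zero angle with it.
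Applying $t\circ f_w$ to the more favorable of these two sets, we find for every word $w$ that
\begin{equation}\label{eq-rotwindow}
	y+\lambda'F\subset N\big(t(f_w(K)),C\theta|\lambda'|\big),\qquad
	c\leq\frac{|\lambda'|}{|\lambda|\,\|tA_w\|}\leq C,
\end{equation}
for some $y,\lambda'$. Here $c,C$ do not depend on $F$, $\theta$ or $w$.

We claim that $[0,1]\prec Y$. Let $F\prec Y$ be a finite set of diameter one, with no gap longer than $\gamma$.
Fix distinct $x,x'\in K$, and rotate so that $t(x)=t(x')$. For small $\delta$, choose $f_w(K)\ni x$ and
$f_{w'}(K)\ni x'$ with $\|tA_w\|$ and $\|tA_{w'}\|$ in $[c\delta,\delta]$. Then \eqref{eq-rotwindow} gives two
copies of $F$, of size comparable to $|\lambda|\delta$, within $O(\delta)$ of $t(x)$. Choose $\eps=O(\delta)$ so
that shifting them by $\eps z(x)$ and $\eps z(x')$ puts them end to end. The diameters of $f_w(K)$ and
$f_{w'}(K)$ tend to zero with $\delta$. So the shifted copies lie within $C\theta|\lambda|\delta+o(\delta)$ of the
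projection $(t+\eps z)(K)$. Let $\delta\ra0$ and then $\theta\ra0$. We obtain a pattern of $Y$ made of two copies
of $F$, of comparable size, placed end to end. Rescaled to diameter one, it has no gap longer than $\gamma/(1+c)$.
Starting from $F=\{0,1\}$ and iterating proves the claim.

By \eqref{eq-rotwindow}, Lemma~\ref{lem-fiber} applies with $F=[0,1]$ in every direction. Hence
$\kappa(K)\geq1+\dim_H(K\cap L)$ for every line $L$. If $K$ contains a segment, this gives $\kappa(K)=s=2$ and we
are done. If not, note that the system is irreducible and $K$ is not uniformly disconnected. By Case 1 of the
proof of Theorem~\ref{thm-plane}, there is a comb $W\prec K$ of dimension $s$. Now \eqref{eq-teeth} provides a
line $L$ with $s\leq1+\dim_H(K\cap L)$.
\end{proof}

\end{document}
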